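\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Partitioning into common independent sets\\ via pairings of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi and Schwarcz introduced strongly base reorderable matroids. They proved that these form a complete class, and that the covering number of the intersection of two such matroids is the larger of their covering numbers. Their proof of the formula uses completeness, which in turn rests on two results of Bonin and Savitsky.

We prove both statements directly from the definition. Each follows from one bipartite graph of maximum degree two, and neither proof uses the other. We also simplify their characterization of the binary and ternary members of the class, replacing the matrix computations for $S(5,6,12)$ by a short orthogonality argument.
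\end{abstract}

\section{Introduction}
\label{sec:intro}

Our terminology follows Oxley~\cite{oxleybook}. All matroids are finite, and $E$ denotes the ground set. The \textbf{covering number} $\beta(M)$ of a matroid $M$ is the least $k$ such that $E$ is a union of $k$ independent sets. For two matroids on $E$, the number $\beta(M_1\cap M_2)$ is defined in the same way using common independent sets. Matroids are assumed to be loopless wherever these numbers appear.

Clearly $\beta(M_1\cap M_2)\ge\max\{\beta(M_1),\beta(M_2)\}$. Aharoni and Berger~\cite{ab} proved that this bound is off by a factor of at most two, while the exact value cannot be found with polynomially many oracle calls~\cite{bshard}. The best known sufficient condition for equality is an exchange property. A matroid is \textbf{strongly base orderable} if any two bases $A,B$ admit a bijection $\varphi\colon A\setminus B\to B\setminus A$ such that $(A\setminus X)\cup\varphi(X)$ is a basis for all $X\subseteq A\setminus B$.

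\begin{thm}[Davies and McDiarmid~\cite{dm}]\label{thm:dm}
Any two strongly base orderable matroids $M_1,M_2$ on $E$ satisfy $\beta(M_1\cap M_2)=\max\{\beta(M_1),\beta(M_2)\}$.
\end{thm}

B\'erczi and Schwarcz~\cite{bs} extended this to a strictly larger class. They call a matroid \textbf{strongly base reorderable}, or SBRO, if
\begin{itemize}[leftmargin=5em]
\item[(SBRO)] any two bases $A,B$ can be replaced by bases $A',B'$, with the same union and the same intersection, that admit a bijection $\varphi\colon A'\setminus B'\to B'\setminus A'$ such that $(A'\setminus X)\cup\varphi(X)$ is a basis for all $X\subseteq A'\setminus B'$.
\end{itemize}
Following Ingleton~\cite{ingleton}, a class is \textbf{complete} if minors, duals, direct sums, truncations and induction by directed graphs do not lead out of it. The main result of~\cite{bs} on SBRO matroids has two parts.

\begin{thm}[B\'erczi and Schwarcz]\label{thm:main}\mbox{}
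\begin{enumerate}[label=(\alph*)]\itemsep0em
\item\label{it:cover} Any two SBRO matroids $M_1,M_2$ on $E$ satisfy $\beta(M_1\cap M_2)=\max\{\beta(M_1),\beta(M_2)\}$.
\item\label{it:complete} The class of SBRO matroids is complete.
\end{enumerate}
\end{thm}

In~\cite{bs}, part~\ref{it:cover} is first reduced to the case where $E$ splits into $k$ bases of each matroid. The reduction adds elements and truncates, so it calls on part~\ref{it:complete}. That part is derived from two results of Bonin and Savitsky~\cite{bonin}: a reformulation of completeness in terms of principal extensions, and a lemma on exchange orderings of such extensions.

\paragraph{Our contribution.}
In Section~\ref{sec:pair} we prove Theorem~\ref{thm:main} without this chain of reductions. Part~\ref{it:cover} takes one paragraph and uses no closure property. Its recoloring step is due to Davies and McDiarmid, see~\cite[Theorem~42.13]{schrijver}. As we recall it, Schrijver's account of Theorem~\ref{thm:dm} also extends two color classes to bases, and we claim neither idea. The saving comes from noticing that this extension is compatible with the replacement of $A,B$ by $A',B'$.

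For part~\ref{it:complete} we treat induction by an arbitrary directed graph in a single step: the required exchanges are read off from the path components of one bipartite graph. The closest earlier result is Brualdi's theorem~\cite{brualdi} that induction preserves strong base orderability. Our only tool is the linkage lemma of Ingleton and Piff~\cite{ip}, whose short proof is included.

In Section~\ref{sec:ternary} we reprove the excluded-minor characterization of binary and ternary SBRO matroids from~\cite{bs}. Its laborious step is that $S(5,6,12)$ is SBRO, which is checked there using five explicit matrices, isomorphisms between minors and the $5$-transitivity of the automorphism group. Our argument needs none of these. The deduction of the characterization from this step follows~\cite{bs} and uses the same classical structure theorems. Section~\ref{sec:pair} does not depend on it.

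\section{Forgetting the bijection: pairings}
\label{sec:pair}

A \textbf{transversal} of a family of disjoint pairs is a set formed by choosing one element from each pair. A \textbf{pairing} for bases $A,B$ is a partition $P$ of the symmetric difference $A\triangle B$ into pairs such that $(A\cap B)\cup T$ is a basis for every transversal $T$ of $P$. In particular,
\begin{equation}\label{eq:stable}
\text{every subset of $A\cup B$ that includes no member of $P$ is independent.}
\end{equation}

As noted in other words in~\cite[Section~3]{bs}, \emph{a matroid is SBRO if and only if any two of its bases have a pairing}. Indeed, given $A',B',\varphi$, the pairs $\{x,\varphi(x)\}$ partition $A\triangle B$, and the sets $(A'\setminus X)\cup\varphi(X)$ are exactly the sets $(A\cap B)\cup T$. Conversely, given a pairing, fix a transversal $T$, put $A'=(A\cap B)\cup T$ and $B'=(A\cup B)\setminus T$, and let $\varphi$ send each element of $T$ to its partner.

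\subsection{Intersection}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:cover}]
Let $k=\max\{\beta(M_1),\beta(M_2)\}$. Choose maps $f_1,f_2\colon E\to\{1,\dots,k\}$ such that the color classes of $f_i$ are independent in $M_i$, and such that $f_1$ and $f_2$ agree on as many elements as possible. It suffices to show that $f_1=f_2$. Suppose not, say $f_1(e)=1$ and $f_2(e)=2$. For $i=1,2$, extend $f_i^{-1}(1)$ and $f_i^{-1}(2)$ to two bases of $M_i$, and let $P_i$ be a pairing for these bases. The graph $(E,P_1\cup P_2)$ is a union of two matchings, so it has a proper coloring $h\colon E\to\{1,2\}$. Replace $f_i(x)$ by $h(x)$ whenever $f_i(x)\in\{1,2\}$. The two new classes of $f_i$ are independent in $M_i$ by~\eqref{eq:stable}. The maps still agree wherever they did before, and now they also agree at $e$, a contradiction.
\end{proof}

\subsection{Completeness}

Let $D$ be a directed graph on a vertex set $V$. A set $A\subseteq V$ is \textbf{linked} to $B\subseteq V$ if there are vertex-disjoint directed paths whose first vertices form $A$ and whose last vertices form $B$. A path may consist of a single vertex. If $M$ is a matroid on $E\subseteq V$, then the matroid \textbf{induced} from $M$ by $D$ has ground set $V$, and its bases are the sets linked to a basis of $M$; see~\cite{brualdi}.

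\begin{lem}[Ingleton and Piff]\label{lem:link}
A set $A$ is linked to $B$ if and only if there is a bijection $\sigma\colon V\setminus B\to V\setminus A$ such that, for each $v\in V\setminus B$, either $\sigma(v)=v$ or $(v,\sigma(v))$ is an arc.
\end{lem}
\begin{proof}
Given the paths, send each non-final vertex of a path to its successor, and fix the vertices that lie on no path. Conversely, start at each vertex of $A$ and apply $\sigma$ for as long as it is defined. Since $\sigma$ is injective and takes no value in $A$, no vertex is visited twice, by the same walk or by different ones. We obtain $|A|=|B|$ disjoint paths ending in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:complete}]
For a direct sum, take the union of pairings in the summands. A pairing for $A,B$ in $M$ is also a pairing for $E\setminus A,E\setminus B$ in $M^*$. Every minor can be written as $M/C\backslash Z$ with $C$ independent and $Z$ coindependent, and then its bases are the sets $B\setminus C$ where $B$ is a basis of $M$ with $C\subseteq B\subseteq E\setminus Z$. A pairing for two such bases of $M$ only produces bases between their intersection and their union, so it serves in the minor too.

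Now let $N$ be induced from an SBRO matroid $M$, and let $A_1,A_2$ be bases of $N$. For $i=1,2$, Lemma~\ref{lem:link} gives a basis $B_i$ of $M$ and a bijection $\sigma_i\colon V\setminus B_i\to V\setminus A_i$. Let $P$ be a pairing for $B_1,B_2$. Define a bipartite multigraph $H$ as follows. One side is $V\setminus(B_1\cap B_2)$. The other side consists of the members of $P$ and of a copy $w'$ of each $w\in V\setminus(A_1\cap A_2)$. Join $v$ to $\sigma_i(v)'$ for $i=1,2$ and $v\in V\setminus B_i$, and join each member of $P$ to its two elements.

Every vertex of $H$ has degree two, except for the copies of the elements of $A_1\triangle A_2$, which have degree one and all lie on the same side. So $H$ consists of even cycles and of paths with an odd number of vertices, and the ends of the paths define a partition $Q$ of $A_1\triangle A_2$ into pairs.

We claim that $Q$ is a pairing. Let $T$ be a transversal of $Q$. Deleting the copies of the elements of $T$ removes one end of each path, so the remaining graph has a perfect matching. The vertices matched to $P$ form a transversal $U$ of $P$, hence $B=(B_1\cap B_2)\cup U$ is a basis of $M$. The other matching edges form a bijection
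\[
V\setminus B\;\longrightarrow\;V\setminus\bigl((A_1\cap A_2)\cup T\bigr)
\]
as in Lemma~\ref{lem:link}. Thus $(A_1\cap A_2)\cup T$ is a basis of $N$, as claimed.

Finally, suppose that $M$ has positive rank, and induce by the directed graph with one new vertex $z$ and an arc from $z$ to every element of $E$. The bases containing $z$ are the sets $(B\setminus\{x\})\cup\{z\}$, where $B$ is a basis of $M$ and $x\in B$. Contracting $z$ therefore truncates $M$ by one, and repeating this gives every truncation.
\end{proof}

\section{Avoiding the matrices: binary and ternary matroids}
\label{sec:ternary}

\subsection{The Steiner system}

The matroid $S(5,6,12)$ has twelve elements and rank six. Its dependent $6$-sets are called \textbf{hexads}, and each $5$-set lies in exactly one hexad. Hence each $4$-set lies in $4$ hexads and each $3$-set in $12$. The hexads are the supports of the words of weight six in the extended ternary Golay code, and this code is self-dual, so any two of its words are orthogonal over $GF(3)$; see~\cite{ms,oxley87}. We need nothing else about this matroid.

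Let $p,q$ be disjoint pairs of elements. The hexads containing $p\cup q$ have the form $p\cup q\cup r_i$, where the pairs $r_1,\dots,r_4$ partition the other eight elements.

\begin{lem}\label{lem:golay}
No hexad is a transversal of $\{p,q,r_1,r_2,r_3,r_4\}$.
\end{lem}
\begin{proof}
Let $c_i$ be a codeword with support $p\cup q\cup r_i$, and let $u_i$ be its restriction to $p\cup q$. Then $u_i\cdot u_j=c_i\cdot c_j=0$ for $i\ne j$, while $u_i\cdot u_i=4=1$. So $u_1,\dots,u_4$ span $GF(3)^{p\cup q}$.

Suppose that the support of a codeword $c$ is a transversal, containing $x\in p$ and $y\in q$. Then $c\cdot c_i=0$ is a sum of three nonzero terms, and in $GF(3)$ this forces the terms to be equal. Hence $c(x)u_i(x)=c(y)u_i(y)$ for all $i$, which places $u_1,\dots,u_4$ in a proper subspace, a contradiction.
\end{proof}

\begin{lem}\label{lem:steiner}
Any two bases of $S(5,6,12)$ have a pairing.
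\end{lem}
\begin{proof}
For bases $A,B$, put $C=A\cap B$ and $Z=E\setminus(A\cup B)$. These sets have the same size $t$. If $t\le2$, choose $p$ and $q$ so that $t$ of these two pairs join an element of $C$ to an element of $Z$. By Lemma~\ref{lem:golay}, the other $6-t$ pairs among $p,q,r_1,\dots,r_4$ form a pairing.

Let $t\ge3$, and call $L\subseteq A\triangle B$ \textbf{bad} if $C\cup L$ is a hexad. It suffices to find disjoint pairs, one inside each bad set, since any extension of these to a partition of $A\triangle B$ into pairs is a pairing. For $t\ge5$ there is no bad set, as $A$ and $B$ are bases. For $t=4$ the bad sets are themselves disjoint pairs. For $t=3$ they are triples, any two of which share at most one element. By inclusion--exclusion over $Z$, there are at most $12-3\cdot4+3\cdot1=3$ of them. So any $j$ bad sets cover at least $3j-\binom j2\ge2j$ elements, and Hall's theorem, applied to two copies of each bad set, gives the pairs.
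\end{proof}

\subsection{Excluded minors}

The matroid $J$ is represented over $GF(3)$ by independent vectors $h,x_1,x_2,x_3$, the vectors $y_i=x_i+h$ for $i=1,2,3$, and $a=x_1+x_2+x_3=y_1+y_2+y_3$. We use the following classical results.
\begin{enumerate}[label=(F\arabic*)]\itemsep0em
\item\label{f:sum} A matroid that is not $3$-connected is a direct sum or a $2$-sum of two matroids isomorphic to proper minors of it~\cite[Section~8.3]{oxleybook}.
\item\label{f:bin} A $3$-connected binary matroid with at least four elements has an $M(K_4)$-minor~\cite{brylawski}.
\item\label{f:ter} A $3$-connected ternary matroid with at least four elements has no $M(K_4)$-minor if and only if it is isomorphic to a whirl, to $J$, or to a minor of $S(5,6,12)$~\cite{oxley87}.
\end{enumerate}

\begin{thm}[B\'erczi and Schwarcz]\label{thm:ternary}
A binary matroid is SBRO precisely when it has no $M(K_4)$-minor, and a ternary matroid is SBRO precisely when it has neither an $M(K_4)$-minor nor a $J$-minor. Both $M(K_4)$ and $J$ are excluded minors for the class.
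\end{thm}
\begin{proof}
By~\eqref{eq:stable}, a pairing for two complementary bases has a member inside every circuit. The graph $K_4$ splits into two spanning trees, but its four triangles cannot be served by three pairs, as two edges lie in at most one common triangle. In $J$, the bases $\{h,x_1,x_2,y_3\}$ and $\{a,y_1,y_2,x_3\}$ are complementary. The pair containing $h$ serves at most one of the circuits $\{h,x_i,y_i\}$, so by symmetry $\{x_2,y_2\}$ and $\{x_3,y_3\}$ belong to the pairing. The circuits $\{a,x_1,x_2,x_3\}$ and $\{a,y_1,y_2,y_3\}$ then force $a$ to be paired with both $x_1$ and $y_1$. Thus neither matroid is SBRO, and by Theorem~\ref{thm:main}\ref{it:complete} the conditions are necessary.

Next we check that a $2$-sum of SBRO matroids $M_1,M_2$ with basepoint $z$ is SBRO. Its bases are the sets $(B_1\cup B_2)\setminus\{z\}$, where $B_i$ is a basis of $M_i$ and $z$ lies in exactly one of $B_1,B_2$. Given two such bases, take pairings $P_1,P_2$ for their constituents. Then $z$ occurs in both pairings or in neither. If in neither, use $P_1\cup P_2$. Otherwise replace $\{z,u\}\in P_1$ and $\{z,v\}\in P_2$ by $\{u,v\}$. Choosing $u$ from this pair corresponds to choosing $u$ in $M_1$ and $z$ in $M_2$, and symmetrically for $v$.

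By~\ref{f:sum}, a smallest counterexample to sufficiency is therefore $3$-connected. It has at least four elements, since bases with $|A\triangle B|\le2$ always have a pairing. By~\ref{f:bin} and~\ref{f:ter}, it is a whirl or a minor of $S(5,6,12)$. Whirls are transversal matroids, that is, restrictions of matroids induced from free ones. So Theorem~\ref{thm:main}\ref{it:complete} and Lemma~\ref{lem:steiner} rule out both possibilities.

Finally, $J$ has no $M(K_4)$-minor by~\ref{f:ter}, so the two characterizations show that all proper minors of $M(K_4)$ and $J$ are SBRO.
\end{proof}

\section{Conclusions}
\label{sec:conc}

The two parts of Theorem~\ref{thm:main} are independent of each other, and each comes down to splitting a bipartite graph into paths and cycles. One benefit of separating them is that the covering formula extends to a class that is not complete.

\begin{rem}
The proof of Theorem~\ref{thm:main}\ref{it:cover} only uses the following property: the union $X$ of any two independent sets carries a matching such that every subset of $X$ including no edge of the matching is independent.

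This is strictly weaker than (SBRO). Consider the rank-$4$ paving matroid on $E(K_4)\cup\{z\}$ whose dependent $4$-sets are the triangles of $K_4$ with $z$ added. Each of these four sets includes one of the pairs $\{z,12\}$, $\{13,14\}$, $\{23,24\}$, and so does every $5$-set. Restricting this matching to $X$ shows that the property holds. However, contracting $z$ gives $M(K_4)$, so the matroid is not SBRO.
\end{rem}

The only deep ingredient left in Section~\ref{sec:ternary} is Oxley's classification~\ref{f:ter}, which suggests the following problem.

\begin{qu}
In a ternary matroid with neither an $M(K_4)$-minor nor a $J$-minor, can a pairing for two given bases be constructed without classifying the $3$-connected matroids of this kind?
\end{qu}

\end{document}
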